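\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\title[Picket fence statistics from column distances]{Picket fence statistics for truncated unitary and Ginibre products from column distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ahn and Van Peski that mixed products of truncated Haar unitary and complex Ginibre matrices have Lyapunov exponents which become equally spaced as the dimension grows. Each squared singular value is trapped, up to a factor of the dimension, between squared distances from one column of the product to a span of other columns, and the logarithm of each such distance is a sum of independent variables. The proof needs only the min-max principle and the strong law of large numbers, and it gives almost sure convergence.

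\medskip
\noindent\emph{AMS 2020 Mathematics Subject Classification: 15B52, 60B20}

\medskip
\noindent\emph{Keywords: products of random matrices, Lyapunov exponents, Gram--Schmidt process}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main result.}
Let $X_1,X_2,\ldots$ be independent random $n\times n$ matrices. The exponential growth rates of the singular values of $X_T\cdots X_1$ as $T\to\infty$ are called its \emph{Lyapunov exponents}. For iid factors they exist under mild hypotheses, by the work of Furstenberg--Kesten \cite{FK} and Oseledets \cite{Os}, but they can rarely be computed. Akemann, Burda and Kieburg \cite{ABK} found that for long products of large complex Ginibre matrices, the top logarithmic singular values form an arithmetic progression, or `picket fence'. Ahn and Van Peski \cite{AVP} proved that this pattern appears in the Lyapunov exponents of mixtures of the following ensembles.

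\begin{definition}
For an integer $L>n$, let $\P_{n,L}$ be the law of $\sqrt L$ times the top left $n\times n$ block of a Haar-distributed element of $U(L)$. Let $\P_{n,\infty}$ be the law of an $n\times n$ matrix of independent standard complex Gaussians, each with density $\pi^{-1}e^{-|z|^2}$.
\end{definition}

\begin{theorem}[\cite{AVP}]\label{thm:intro}
For every $n\ge1$, choose $L_1^{(n)},L_2^{(n)},\ldots\in\{n+1,n+2,\ldots\}\cup\{\infty\}$ so that
\begin{equation}\label{eq:freq}
f_n(k):=\lim_{T\to\infty}\frac1T\,\#\{1\le\tau\le T: L_\tau^{(n)}-n\ge k\}
\end{equation}
exists for all $k\ge1$. Take independent matrices $X_\tau^{(n)}\sim\P_{n,L_\tau^{(n)}}$, and write $y_i^{(n)}(T)$ for the $i$th largest squared singular value of $X_T^{(n)}\cdots X_1^{(n)}$. There are explicit constants $\lambda_i(n)$ and $c(n)>0$ such that $T^{-1}\log y_i^{(n)}(T)\to\lambda_i(n)$ in probability as $T\to\infty$, and for each $i\ge1$,
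\[
\lim_{n\to\infty}\frac{\lambda_i(n)-\lambda_1(n)}{c(n)}=-i+1 .
\]
\end{theorem}

The proof in \cite{AVP} starts from contour integral formulas for moments, derived in \cite{Ahn} from the theory of Macdonald processes. It finds the asymptotics of a single and a double contour integral, and then recovers the singular values from their power sums. The purpose of this note is to prove Theorem~\ref{thm:intro}, with the same constants and with almost sure convergence, from three elementary lemmas.

\subsection{Connection with Gram--Schmidt orthogonalization.}
We work with one quantity: the squared distance $d(A)$ from the $i$th column of a matrix $A$ to the span of the preceding columns. It has three useful properties.
\begin{enumerate}
\item[(I)] The $i$th squared singular value of $A$ lies, up to a factor of $n$, between the smallest and the largest value of $d$ obtained by swapping column $i$ with some column $j$.
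\item[(II)] Multiplying on the left by an independent right-invariant matrix multiplies $d$ by an independent factor.
\item[(III)] For a Gaussian matrix, $d$ has a Gamma law. For a truncated unitary matrix, the mean of $\log d$ then follows from (II).
\end{enumerate}
By (II) and (III), the law of large numbers applies to $\log d$ of the product. Its limit does not depend on the order of the columns, so (I) transfers it to the singular value.

Properties (II) and (III) are known. The use of invariance to produce independent increments goes back to Cohen and Newman \cite{CN,New}, and the Gamma law to Bartlett \cite{Bar}. Forrester \cite{For13,For15} used Newman's method to compute the exponents of iid Ginibre and truncated unitary products. Our way of deducing the unitary case from the Gaussian one is a variant of an argument of Reddy \cite[\S3]{Red}, who factors a Ginibre matrix into a triangular matrix and an independent truncated Haar matrix.

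These computations for iid factors reach the singular values through the multiplicative ergodic theorem, which does not cover the sequences in Theorem~\ref{thm:intro}. Hanin and Paouris \cite{HP} replaced that theorem by a small-ball estimate for random projections, which compares a product of the top singular values with the norm of a wedge product of columns. The closest work to ours is that of Dong \cite{Dong}, who combines their estimate with independent log-Beta increments to obtain Gaussian approximations for truncated orthogonal and unitary products with varying truncations.

Our simplification is to use the deterministic inequality (I) for this step. It treats one singular value at a time, so no exterior powers, determinants, small-ball estimates or information about singular vectors are needed. Inequalities of this kind are familiar elsewhere. The lower bound in (I) is the observation behind the `invertibility via distance' method of Rudelson and Vershynin \cite{RV}, and both bounds are close to those used for rank-revealing QR factorizations, see Hong and Pan \cite{HoP}.

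\subsection{Other ensembles?}
The specific laws $\P_{n,L}$ enter only through (III). For any independent, invertible, right-invariant factors such that $\log d(X_\tau)$ has bounded variance, the same proof shows that
\[
\frac1T\log y_i(T)-\frac1T\sum_{\tau=1}^T\E\log d(X_\tau)\to0\qquad\text{almost surely}.
\]
Whether these means form a picket fence in the generality suggested in \cite[\S1.3]{AVP} is a separate question, which we do not address.

\section{Main Results}

We keep the hypotheses and notation of Theorem~\ref{thm:intro}. Note that $0\le f_n(k)\le1$ and $f_n(1)=1$. In \cite{AVP}, the numbers $f_n(k)$ appear as the tails of a measure $\rho_n$.

\begin{theorem}\label{thm:lln}
Fix $1\le i\le n$. Almost surely,
\begin{equation}\label{eq:lambda}
\lim_{T\to\infty}\frac1T\log y_i^{(n)}(T)=\lambda_i(n):=\log n-\sum_{k=1}^\infty f_n(k)\left(\log\Big(1-\frac1{k+n}\Big)+\frac1{k+n-i}\right).
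\end{equation}
\end{theorem}

\begin{theorem}\label{thm:fence}
Let $c(n):=\sum_{k\ge1}f_n(k)/(k+n-1)^2$. Then $0<c(n)<\infty$, and for $1\le i\le n$,
\[
0\le\frac{\lambda_1(n)-\lambda_i(n)}{c(n)}-(i-1)\le\frac{(i-1)^2}{n-i+1}.
\]
In particular, if $m=o(\sqrt n)$, then $c(n)^{-1}(\lambda_i(n)-\lambda_1(n))=-i+1+o(1)$ as $n\to\infty$, uniformly in $1\le i\le m$.
\end{theorem}

Together these contain Theorem~\ref{thm:intro} and its explicit forms \cite[Theorems 2.1 and 2.2]{AVP}.

\begin{example}
Write $H_m=\sum_{k=1}^m1/k$, with $H_0=0$, and let $\gamma=\lim_{m\to\infty}(H_m-\log m)$. If every $L^{(n)}_\tau$ equals $L$, then
\[
\lambda_i(n)=\begin{cases}\log L+H_{n-i}-H_{L-i},&L<\infty,\\ H_{n-i}-\gamma,&L=\infty.\end{cases}
\]
Up to normalization, these are the formulas of \cite[Proposition 3.1]{For15}, derived there for $L\ge2n$, and of \cite{For13}.
\end{example}

\begin{remark}
Forrester \cite[\S3.2]{For15} observed that the truncated unitary formula looks like that of a mixture of two Gaussian ensembles in proportions $1$ and $-1$. Equation \eqref{eq:ratio} below displays these two ensembles.
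\end{remark}

\section{Proofs}

From now on we fix $1\le i\le n$ and drop the superscripts $(n)$. For a complex matrix $A$ with columns $a_1,a_2,\ldots$, at least $i$ in number, set
\[
d(A):=\dist\big(a_i,\ \Span(a_1,\ldots,a_{i-1})\big)^2,
\]
where the empty span is $\{0\}$. For $1\le j\le n$, let $S_j$ be the $n\times n$ permutation matrix exchanging $i$ and $j$, so that $S_i$ is the identity.

\begin{lemma}\label{lem:sandwich}
The $i$th largest squared singular value $y_i$ of an $n\times n$ matrix $A$ satisfies
\[
\frac1n\min_{1\le j\le n}d(AS_j)\le y_i\le n\max_{1\le j\le n}d(AS_j).
\]
\end{lemma}

\begin{proof}
By the min-max principle, every subspace of $\C^n$ of dimension $i$ contains a unit vector $x$ with $\|Ax\|^2\le y_i$, and every subspace of dimension at least $n-i+1$ contains a unit vector $x$ with $\|Ax\|^2\ge y_i$.

Apply the first statement to the vectors supported on the first $i$ coordinates, and pick $j\le i$ with $|x_j|^2\ge1/n$. The vector $Ax/x_j$ is the $i$th column $a_j$ of $AS_j$ plus a linear combination of the first $i-1$ columns of $AS_j$. Hence
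\[
y_i\ge\|Ax\|^2\ge|x_j|^2\,d(AS_j)\ge d(AS_j)/n .
\]

Apply the second statement to $\{x:Ax\perp a_1,\ldots,a_{i-1}\}$. Let $\Pi$ be the orthogonal projection onto $\{a_1,\ldots,a_{i-1}\}^\perp$. Then $Ax=\Pi Ax=\sum_{j\ge i}x_j\Pi a_j$, and $\|\Pi a_j\|^2=d(AS_j)$ for $j\ge i$. By Cauchy--Schwarz,
\[
y_i\le\|Ax\|^2\le\sum_{j\ge i}d(AS_j).\qedhere
\]
\end{proof}

\begin{definition}
A random matrix $A$ with $p$ columns is \emph{right-invariant} if $AU$ has the law of $A$ for every fixed $U\in U(p)$.
\end{definition}

\begin{lemma}\label{lem:mult}
Let $A$ be a right-invariant $n\times p$ random matrix, and let $B$ be a fixed $p\times n$ matrix of rank $n$. Then $d(AB)/d(B)$ has the law of $d(A)$.
\end{lemma}

\begin{proof}
Apply Gram--Schmidt to the columns $b_1,\ldots,b_n$ of $B$, and complete the result to a unitary matrix $U$ with columns $u_1,\ldots,u_p$. The first $i-1$ columns of $B$ and of $U$ span the same space $W$, and $b_i\in\sqrt{d(B)}\,u_i+W$. So the first $i-1$ columns of $AB$ and of $AU$ both span $AW$, and $Ab_i\in\sqrt{d(B)}\,Au_i+AW$. Thus $d(AB)=d(B)\,d(AU)$, and $AU$ has the law of $A$.
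\end{proof}

We abbreviate the terms of the series \eqref{eq:lambda} by
\[
h_k:=\log\Big(1-\frac1{k+n}\Big)+\frac1{k+n-i}.
\]
Since $h_k=O(k^{-2})$, we have $\sum_k|h_k|<\infty$.

\begin{lemma}\label{lem:onestep}
Let $X\sim\P_{n,L}$ with $n<L\le\infty$. Then $X$ is right-invariant and almost surely invertible, and
\begin{equation}\label{eq:onestep}
\E\log d(X)=\log n-\sum_{k=1}^{L-n}h_k,\qquad\quad\Var\log d(X)\le\frac{\pi^2}6 .
\end{equation}
\end{lemma}

\begin{proof}
Right invariance is inherited from the Gaussian and Haar measures. For finite $L$, telescoping the logarithms gives
\begin{equation}\label{eq:telescope}
\log n-\sum_{k=1}^{L-n}h_k=\log L+H_{n-i}-H_{L-i}.
\end{equation}
Letting $L\to\infty$ shows that the left side equals $H_{n-i}-\gamma$ for $L=\infty$.

For $p\ge n$, let $G_p$ be a $p\times n$ matrix of independent standard complex Gaussians; it has rank $n$ almost surely. Given the first $i-1$ columns, $d(G_p)$ is the squared length of a standard Gaussian vector in their orthogonal complement, which has dimension $q=p-i+1$. So $d(G_p)$ has the Gamma density $t^{q-1}e^{-t}/\Gamma(q)$, and
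\begin{equation}\label{eq:gamma}
\E\log d(G_p)=(\log\Gamma)'(q)=H_{p-i}-\gamma,\qquad
\Var\log d(G_p)=(\log\Gamma)''(q)=\sum_{r\ge q}\frac1{r^2}\le\frac{\pi^2}6 .
\end{equation}
Taking $p=n$ proves the lemma for $L=\infty$.

For finite $L$, let $A$ consist of the top $n$ rows of a Haar element of $U(L)$, independent of $G_L$. Then $A$ is right-invariant, and $d(A)$ has the law of $d(X)/L$. By Lemma~\ref{lem:mult}, applied conditionally on $G_L$,
\begin{equation}\label{eq:ratio}
\eta:=\frac{d(AG_L)}{d(G_L)}\quad\text{is independent of $G_L$ and has the law of }\frac{d(X)}L .
\end{equation}
The rows of $A$ are orthonormal, so $AG_L$ has the law of $G_n$. By \eqref{eq:gamma}, $\log\eta$ is therefore square integrable with mean $H_{n-i}-H_{L-i}$. By independence,
\[
\Var\log\eta=\Var\log d(G_n)-\Var\log d(G_L)\le\pi^2/6 .
\]
With \eqref{eq:telescope}, this proves \eqref{eq:onestep}. In particular $d(X)>0$ almost surely. As this holds for every $i$, the matrix $X$ is almost surely invertible.
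\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Write $P_T=X_T\cdots X_1$, with $P_0$ the identity. These matrices are almost surely invertible. Fix $1\le j\le n$. Since $d(S_j)=1$,
\[
\log d(P_TS_j)=\sum_{\tau=1}^T\xi_\tau,\qquad\text{where}\quad\xi_\tau:=\log\frac{d(X_\tau P_{\tau-1}S_j)}{d(P_{\tau-1}S_j)} .
\]
By Lemma~\ref{lem:mult}, the conditional law of $\xi_\tau$ given $X_1,\ldots,X_{\tau-1}$ is the law of $\log d(X_\tau)$. These matrices determine $\xi_1,\ldots,\xi_{\tau-1}$, so the $\xi_\tau$ are independent. Their variances are bounded by Lemma~\ref{lem:onestep}, so Kolmogorov's strong law gives $T^{-1}\sum_{\tau\le T}(\xi_\tau-\E\xi_\tau)\to0$ almost surely. Moreover, by \eqref{eq:onestep}, \eqref{eq:freq} and dominated convergence,
\[
\frac1T\sum_{\tau=1}^T\E\xi_\tau=\log n-\sum_{k=1}^\infty\frac{\#\{1\le\tau\le T:L_\tau-n\ge k\}}T\,h_k\ \longrightarrow\ \lambda_i(n).
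\]
Thus $T^{-1}\log d(P_TS_j)\to\lambda_i(n)$ almost surely, for each of the $n$ values of $j$. Lemma~\ref{lem:sandwich} with $A=P_T$ now gives $T^{-1}\log y_i(T)\to\lambda_i(n)$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fence}]
Since $f_n(1)=1$ and $0\le f_n\le1$, we have $n^{-2}\le c(n)\le\pi^2/6$. As in \cite{AVP}, we subtract two instances of \eqref{eq:lambda}:
\begin{align*}
\lambda_1(n)-\lambda_i(n)&=\sum_{k=1}^\infty f_n(k)\left(\frac1{k+n-i}-\frac1{k+n-1}\right)\\
&=(i-1)\sum_{k=1}^\infty\frac{f_n(k)}{(k+n-1)^2}\left(1+\frac{i-1}{k+n-i}\right).
\end{align*}
The last factor lies between $1$ and $1+\frac{i-1}{n-i+1}$. Dividing by $c(n)$ gives the stated bounds. For $i\le m=o(\sqrt n)$, the upper bound is at most $m^2/(n-m+1)=o(1)$.
\end{proof}

\end{document}
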